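\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
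\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hoch}{HH}

\begin{document}
\title[Mirror symmetry for twisted Hodge numbers]
{Mirror symmetry for twisted Hodge numbers\\ of varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The first test of a mirror construction is the rotation of the Hodge diamond. Batyrev and Borisov \cite{BB} carried it out for Calabi--Yau complete intersections in toric varieties. Gross, Katzarkov and Ruddat \cite{GKR} went beyond the Calabi--Yau case. They start from a smooth ample hypersurface $\check S$ of dimension $d$ and non-negative Kodaira dimension in a smooth projective toric variety. Assuming that a suitable crepant resolution exists, they attach to it a toric Calabi--Yau manifold $X$ with a potential $w$. Their mirror is the singular locus $S$ of $w^{-1}(0)$ with its shifted sheaf of vanishing cycles $\cF_S$, and their main theorem reads
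\begin{equation}\label{gkr}
h^q(\check S,\Omega^p_{\check S})=h^{d-p,q}(S,\cF_S).
\end{equation}
Harder and Lee \cite{HL} have since proved a duality of irregular Hodge numbers for convex stacky Clarke pairs, which gives an analogue of \eqref{gkr} for a modified potential. Wang \cite{Wa} extended their theory to non-simplicial fans.

All of these results concern untwisted differential forms. When the canonical bundle is non-trivial, these make up only the slice $m=0$ of the groups
\begin{equation}\label{twisted}
H^q(\check S,\Omega^p_{\check S}\otimes K_{\check S}^{m}),\qquad m\in\ZZ.
\end{equation}
The other slices contain the plurigenera and the deformation theory of $\check S$. For $m=-1$ one obtains the Hochschild cohomology. It was conjectured in \cite[\S6]{GKR} to agree with $H^\bullet(S,\CC)$, and this was proved there for curves. The present paper has three results.
\begin{enumerate}
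\item We extend \eqref{gkr} to all the groups \eqref{twisted}, and to twists by all nef line bundles. The mirror groups are vanishing cohomology groups of a space of loops. The result holds for complete intersections and needs no crepant resolution.
\item When a crepant resolution exists, we compare the loop space with the jet schemes of $S$. The jet schemes always give an upper bound with the correct Euler characteristics. For $m=0$ the bound is attained, which recovers \eqref{gkr}.
\item We show that the Hochschild conjecture is true as an inequality and false as an equality in every dimension $d\ge2$.
\end{enumerate}

Here is the setup. Let $d,k\ge1$ and let $\PP$ be a smooth projective toric variety of dimension $d+k$ with character lattice $M$. Let $L_1,\dots,L_k$ be ample line bundles on $\PP$ with polytopes $\Delta_1,\dots,\Delta_k$. Put
\[
\bar M=M\oplus\ZZ^k,\quad \bar N=\Hom(\bar M,\ZZ),\quad
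A=\bigcup_i(\Delta_i\cap M)\times\{e_i\},\quad \sigma=\Cone(A).
\]
The total space $\check X$ of $\bigoplus L_i^{-1}$ is toric, and its fan $\check\Sigma$ subdivides the dual cone $\check\sigma$. Let $n_1,\dots,n_r$ be the primitive generators of its rays, with $n_i=e_i^*$ for $i\le k$, and let $D_1,\dots,D_r$ be the corresponding divisors. The potentials of \cite{GKR} are
\[
\check w=\sum_{v\in A}\check c_vz^v,\qquad w=\sum_{j=1}^rc_jz^{n_j}.
\]
The function $\check w$ is linear on the fibres of $\check X$, so it is a tuple of sections of the $L_i$. Their common zero locus is $\check S\subset\PP$. The line bundle $K=K_\PP\otimes L_1\otimes\dots\otimes L_k$ restricts to $K_{\check S}$. Unless stated otherwise, all coefficients are \emph{general}, that is, outside a countable union of proper closed subsets.

\begin{definition}
A line bundle $\cN$ on $\PP$ is \emph{admissible} if $\cN^e\otimes K$ is nef for all $e\gg0$.
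\end{definition}

Ample bundles are always admissible. If $K$ is nef, then every nef bundle is admissible, in particular every $K^m$ with $m\ge0$.

The set $A$ generates $\bar M$. Let $\Lambda$ be the kernel of the natural map $\mu:\ZZ^A\to\bar M$ and let $G=\Lambda\otimes\CC^*\subset(\CC^*)^A$. A \emph{loop} is a tuple $x=(x_v)_{v\in A}$ of non-zero Laurent series in $t$, taken modulo $G$. On a loop, $z^{n_j}=\prod_vx_v^{\langle v,n_j\rangle}$ is a Laurent series. Write the pullback of $\cN$ to $\check X$ as $\cO(-\sum b_jD_j)$. For $\cN=K^m$ we take all $b_j=m$. We consider
\[
\cL_\cN=\{x\mid \ord_tz^{n_j}\ge b_j\text{ for all }j\}
\quad\text{with the potential}\quad \sum_jc_j\,[t^{b_j}]z^{n_j},
\]
where $[t^b]$ denotes the coefficient of $t^b$. In \S\ref{loops} we define its vanishing cohomology $\HH^i(\cL_\cN)$ as a limit over finite-dimensional varieties. It carries a Hodge filtration $F$, and $\lambda\in\Lambda$ acts on it through $x\mapsto t^\lambda x$. We set
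\[
h^{p,q}(\cL_\cN)=\rank_{\CC[\Lambda]}\Gr_F^p\HH^{p+q}(\cL_\cN).
\]
A splitting of $\mu$ identifies $\Spec\CC[\Lambda]$ with the space of coefficients $\check c\in(\CC^*)^A$ modulo rescaling of the variables. Our main result is the following.

\begin{theorem}\label{main}
For every admissible $\cN$ and all $p,q$,
\[
h^q(\check S,\Omega^p_{\check S}\otimes\cN)=h^{d-p,q}(\cL_\cN).
\]
If $\cN$ is ample, more is true. Over the open subset of $\Spec\CC[\Lambda]$ on which the family $\pi$ of complete intersections is smooth, the module $\Gr_F^{d-p}\HH^{d-p+q}(\cL_\cN)$ is isomorphic to $R^q\pi_*(\Omega^p_\pi\otimes\cN)$.
\end{theorem}

By Serre duality this also determines the twists by $\cN^{-1}$. So for nef $K$ it covers \eqref{twisted} for all $m\in\ZZ$.

To return to the mirror of \cite{GKR}, suppose that $K$ is nef and that $\Conv(A)$ has a regular unimodular triangulation $\cP$. Let $\Sigma$ be the fan over $\cP$ and $X=X_\Sigma$. Let $S$ be the part of the critical scheme of $w:X\to\CC$ that lies over $0$, and let $X^\circ$ be the complement of the other critical points. For $m\ge0$ consider the function $w_m(x)=[t^m]\,w(x(t))$ on the space $J_mX^\circ$ of $m$-jets. Its critical scheme is $J_mS$. Put
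\[
\cF_m=\phi_{w_m}\QQ(g)[2g-1],\qquad g=k(m+1),
\]
and $h^{p,q}(J_mS,\cF_m)=\dim\Gr_F^p\HH^{p+q}(J_mS,\cF_m)$. For $k=1$ and $m=0$ these are the numbers in \eqref{gkr}. The triangulations used in \cite{GKR} are in addition \emph{star-like}, a condition recalled in \S\ref{jets}.

\begin{theorem}\label{jetthm}
Let $K$ be nef, let $\cP$ be any regular unimodular triangulation, and let $m\ge0$.
\begin{enumerate}
\item We have $h^q(\check S,\Omega^p_{\check S}\otimes K^m)\le h^{d-p,q}(J_mS,\cF_m)$. For each $p$ the two sides have the same alternating sum over $q$.
\item Equality holds if $m=0$. It also holds if $k=1$ and $p=d$. In particular the plurigenera of a hypersurface are $h^0(\check S,K^{m+1})=h^{0,0}(J_mS,\cF_m)$.
\item For the quintic surface, $p=q=1$ and $m\gg0$, the inequality is strict for every star-like $\cP$.
\end{enumerate}
\end{theorem}

Thus the jets on $X$ cannot replace the loops in Theorem~\ref{main}. The case $m=1$ leads to the Hochschild cohomology $\Hoch^i(\check S)=\bigoplus_{p+q=i}H^q(\check S,\bw^pT_{\check S})$.

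\begin{theorem}\label{hhthm}
Keep the hypotheses of Theorem~\ref{jetthm}.
\begin{enumerate}
\item We have $h^q(\check S,\bw^pT_{\check S})\le\dim\Gr_F^pH^{p+q}(S,\CC)$. For each $p$ the two sides have the same alternating sum over $q$.
\item Let $d\ge2$ and let $\check S\subset(\PP^1)^{d+1}$ be a hypersurface of degree at least $4$ in each factor. There is a star-like $\cP$ for which $H^i(S,\CC)\cong\Hoch^i(\check S)$ for all $i$. There is another star-like $\cP$ for which
\[
\dim H^{d+1}(S,\CC)>\dim\Hoch^{d+1}(\check S).
\]
\end{enumerate}
\end{theorem}

The case $\cN=K$ of Theorem~\ref{main} is a corrected form of the conjecture.

\begin{remark}
\begin{enumerate}
\item The proof of \eqref{gkr} in \cite{GKR} also uses that $K$ is nef, through the formula $\varphi_{\Delta'}=\varphi_\Delta+\varphi_K$ in \S2.3 there. We state nefness explicitly because it does not follow from non-negative Kodaira dimension alone. An example is the class $5H-E$ on the blow-up of $\PP^3$ at a point.
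\item We do not treat singular $\PP$. We also do not decide whether every polytope with a star-like unimodular triangulation has one that satisfies the Hochschild conjecture.
\end{enumerate}
\end{remark}

Several ideas below come from earlier work. Laurent series modulo $G$, with $\Lambda$ acting by covering transformations, are Givental's model of a loop space \cite{Gi}, developed in \cite{Vl,Ir,AK}. See \cite{Bu} for another recent use of algebraic loops in mirror symmetry. Our main tool is a twisted version of the double Koszul complex of Borisov and Mavlyutov \cite{BM} and of its de Rham deformation \cite{Bo}. Untwisted complexes of this kind appear in \cite{HL,Wa}, and the tropical degeneration of the potential is the method of \cite{HL}.

The paper is organized as follows. In \S\ref{hms} we explain why jets and loops should appear. \S\ref{setup} defines the loop space and the Koszul complex. \S\ref{coherent} computes the twisted Hodge numbers of $\check S$, and \S\ref{hodge} contains the Hodge theory that we need. Theorems~\ref{main} and~\ref{jetthm} are proved in \S\ref{mirror}, and Theorem~\ref{hhthm} in \S\ref{hochschild}.

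The proof of Theorem~\ref{main} has three steps. First, a resolution of the differential forms on $\check X$ expresses the left side as the cohomology of a complex $\cB^0$ (Proposition~\ref{Bside}). Second, we stratify the loops by their orders of vanishing. This expresses the right side as the cohomology of a complex $\cB$ with the same terms (Proposition~\ref{Aside}). Third, $\cB$ degenerates to $\cB^0$, and a connection with nilpotent residue shows that the cohomology does not jump (Proposition~\ref{nojump}).

\section{Homological mirror symmetry and twisted (co-)homology}\label{hms}

This section is motivation, and nothing in it is used later.

The groups \eqref{twisted} make up the Hochschild homology of $D^b(\check S)$ with coefficients in the $m$-th power of the Serre functor. On a Fukaya--Seidel category the Serre functor should be induced by the monodromy of the potential. Twisted Hochschild homology should then be governed by the fixed point Floer cohomology of the iterates of the monodromy, see \cite{Se}, and \cite{JYZ} for related computations on curves. The arc--Floer conjecture \cite{BFLN} expresses such Floer groups through the jets that have contact order $m$ with the singular fibre. This suggests the pair $(J_mS,\cF_m)$.

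Floer theory on $X$ also counts holomorphic spheres, weighted by their classes in $H_2(X,\ZZ)=\Lambda$. The jet schemes do not see these weights, so they should describe only a degenerate limit of $\check S$. The loop space has a $\Lambda$-action and should describe the whole family. This accounts for the inequality in Theorem~\ref{jetthm} and the equality in Theorem~\ref{main}.

\section{The setup: Loops on the mirror Landau--Ginzburg model}\label{setup}

\subsection{The polyhedron of a twist}
Fix an admissible $\cN$ and the integers $b_j$. Put
\[
P=\{u\in\bar M\mid\langle u,n_j\rangle\ge b_j\text{ for all }j\},\qquad
|u|=\sum_{i=1}^k(\langle u,n_i\rangle-b_i-1).
\]
The monomials $z^u$ with $u\in P$ form a basis of $H^0(\check X,\cN)$, and $z^u$ has degree $|u|+k$ along the fibres. So $|u|\ge-k$ on $P$, and each value is taken finitely often. For $v\in A$ we have $u+v\in P$ and $|u+v|=|u|+1$.

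For $u\in P$ let $J_u=\{j\mid\langle u,n_j\rangle=b_j\}$ and $C_u=\Cone(n_j\mid j\in J_u)$. Let $\deg:\check\sigma\to\RR$ be linear on the cones of $\check\Sigma$ with $\deg n_j=1$.

\begin{lemma}\label{cones}
Let $u\in P$.
\begin{enumerate}
\item $C_u$ is the union of the cones of $\check\Sigma$ whose rays are indexed by elements of $J_u$. For $v\in A$, the cone $C_{u+v}$ is the face $C_u\cap v^\perp$.
\item The function $\deg$ is concave on $C_u$.
\item Setting $y_j=z^{n_j}$ for $j\in J_u$ and $y_j=0$ otherwise embeds $U_u=\Spec\CC[C_u\cap\bar N]$ in $\AA^r$. The blow-up $\tilde U_u$ of the origin is a normal toric variety. Its exceptional divisor is the reduced scheme $E_u=\Proj R_u$, where $R_u$ has the basis $z^n$, $n\in C_u\cap\bar N$, is graded by $\deg$, and has the product
\[
z^nz^{n'}=\begin{cases}z^{n+n'}&\text{if }\deg(n+n')=\deg n+\deg n',\\0&\text{otherwise.}\end{cases}
\]
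For $e\ge1$ we have $H^0(E_u,\cO(e))=(R_u)_e$, and the higher cohomology vanishes.
\end{enumerate}
\end{lemma}

If $J_u=\emptyset$, then $R_u=\CC$ and $E_u$ is empty.

\begin{proof}
Let $\beta$ be linear on the cones of $\check\Sigma$ with $\beta(n_j)=b_j$. Admissibility says that $e\beta+\deg$ is concave for $e\gg0$. Hence $\beta$ is concave. So $\langle u,\cdot\rangle-\beta$ is convex, non-negative and linear on each cone. Its zero set is therefore a convex union of cones, equal to $C_u$. This gives (1). As $\beta$ is linear on $C_u$, it also gives (2).

Since $\check\Sigma$ is unimodular, each $n\in C_u\cap\bar N$ is a sum of $\deg n$ of the $n_j$ with $j\in J_u$. By (2), a sum of $e$ of them has degree at least $e$. So the $e$-th power of the ideal of the origin is spanned by the $z^n$ with $\deg n\ge e$. Thus the Rees algebra is normal, and the associated graded ring is the reduced ring $R_u$. The last claim follows from the sequence $0\to\cO(e+1)\to\cO(e)\to\cO_{E_u}(e)\to0$ on $\tilde U_u$ and Demazure vanishing \cite[Thm.~9.2.3]{CLS}.
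\end{proof}

\subsection{The vanishing cohomology of the loop space}\label{loops}
We use Saito's mixed Hodge modules \cite{Sa88,Sa90}. All functors are derived. Nearby and vanishing cycles are normalized so that $\cM|_{f=0}\to\psi_f\cM\to\phi_f\cM$ is a distinguished triangle.

Let $T=\Spec\CC[\bar N]=(\CC^*)^A/G$ and $\tilde P=\mu^{-1}(P)$. Write $|a|=|\mu(a)|$. The space $\cL_\cN$ consists of the loops whose order $a=(\ord_tx_v)_v$ lies in $\tilde P$. Its potential is $\ell\circ\Phi$, where
\[
\Phi=([t^{b_j}]z^{n_j})_j:\cL_\cN\to\AA^r,\qquad \ell=\sum_jc_jy_j.
\]
Another choice of the $b_j$ gives an isomorphic space, through multiplication by some $t^a$.

Order $\ZZ^A$ componentwise. A subset $Q\subseteq\tilde P$ is \emph{convex} if $a\le a'\le a''$ and $a,a''\in Q$ imply $a'\in Q$. A subset $Q'\subseteq Q$ is \emph{closed} if it contains every element of $Q$ that lies above one of its elements.

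Let $Q$ be finite and convex. Truncate each $x_v$ at a high power of $t$. The loops with order in $Q$ then form a variety $\cL_Q$, which is locally closed in a $T$-torsor over a product of projective spaces. It is stratified by the varieties $\cL_a$ of loops of order $a$, and $\cL_{a'}$ lies in the closure of $\cL_a$ if and only if $a'\ge a$. Taking leading coefficients identifies $\cL_a$ with the product of $T$ and an affine space. The morphism $\Phi$ restricts on $\cL_a$ to the projection to $T$, followed by the natural map $\Phi_u:T\to U_u\subset\AA^r$ for $u=\mu(a)$. The number $e=\dim\cL_a+|a|$ does not depend on $a$. We put
\[
\cM_Q=\Phi_*\mathbb D_{\cL_Q}(-e)[-2e],\qquad \HH^i(Q)=H^{i-1}(\phi_\ell\cM_Q)_0,
\]
where $\mathbb D$ is the dualizing complex and the subscript denotes the stalk at the origin. Raising the level of truncation replaces $\cL_Q$ by a vector bundle over it and does not change $\cM_Q$. We have
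\begin{equation}\label{stratum}
\cM_{\{a\}}=\Phi_{u*}\QQ_T(-|a|)[-2|a|].
\end{equation}
For $Q'$ closed in $Q$ there is a triangle $\cM_{Q'}\to\cM_Q\to\cM_{Q\setminus Q'}$, and hence a long exact sequence of mixed Hodge structures.

By \eqref{stratum}, $\HH^i(\{a\})=0$ for $i<2|a|$. For an arbitrary convex $Q$ we may therefore define $\HH^i(Q)=\varinjlim\HH^i(Q')$, where $Q'$ runs over the finite closed subsets of $\{a\in Q\mid|a|\le\gamma\}$ for any fixed $\gamma\ge i/2$. The long exact sequences persist. We set
\[
\HH^i(\cL_\cN)=\HH^i(\tilde P).
\]
Multiplication by $t^\lambda$ with $\lambda\in\Lambda$ commutes with $\Phi$ and identifies $\cM_Q$ with $\cM_{Q+\lambda}$. This defines the action of $\Lambda$.

\subsection{A double Koszul complex}
For $u\in P$ let $\cB_u=R_u\otimes\bw^\bullet\bar N_\CC$. An element $z^n\otimes\alpha$ with $\alpha\in\bw^i\bar N_\CC$ is given the bidegree
\begin{equation}\label{bidegree}
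(p,q)=(|u|-\deg n+i,\ |u|+\deg n).
\end{equation}
Let $\mathrm{res}:R_u\to R_{u+v}$ kill the monomials outside the face $C_{u+v}$, and let $\iota_v$ denote contraction. The maps
\[
\partial=\sum_{j\in J_u}c_jz^{n_j}\otimes(n_j\wedge):\cB_u\to\cB_u,\qquad
\delta_v=\mathrm{res}\otimes\iota_v:\cB_u\to\cB_{u+v}
\]
have bidegree $(0,1)$ and square zero. They anticommute, because for $j\in J_u$ either $\langle v,n_j\rangle=0$ or $\mathrm{res}(z^{n_j})=0$. We form two kinds of complexes.
\begin{itemize}
\item For convex $Q\subseteq\tilde P$, let $\cB(Q)=\bigoplus_{a\in Q}\cB_{\mu(a)}$ with differential $\partial+\delta$. Here $\delta=\sum_v\delta_v$, and $\delta_v$ maps the summand $a$ to the summand $a+\mathbf 1_v$, or to zero if $a+\mathbf 1_v\notin Q$. The $\mathbf 1_v$ are the basis vectors of $\ZZ^A$.
\item Let $\kappa:P\times A\to\CC$ satisfy $\kappa(u,v)\kappa(u+v,v')=\kappa(u,v')\kappa(u+v',v)$. Let $\cB(\kappa)=\bigoplus_{u\in P}\cB_u$ with differential $\partial+\delta$, where $\delta=\sum_v\kappa(u,v)\delta_v$ on $\cB_u$. We write $\cB(\check c)$ when $\kappa(u,v)=\check c_v$.
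\end{itemize}
In each bidegree $\cB(\tilde P)$ is a free $\CC[\Lambda]$-module of finite rank. Its fibre at the character $\lambda\mapsto\check c^\lambda$ is $\cB(\check c)$, as one sees by multiplying the summand $a$ by $\check c^a$.

Let $R_u^0$ be the Stanley--Reisner ring of the fan $\check\Sigma|_{C_u}$, in the variables $y_j=z^{n_j}$. It has the same basis as $R_u$, with $z^nz^{n'}=0$ unless $n$ and $n'$ lie in a common cone of $\check\Sigma$. Replacing $R_u$ by $R_u^0$ defines $\cB_u^0$ and $\cB^0(\kappa)$. Up to isomorphism these do not depend on the non-zero $c_j$. We write $H^{p,q}$ for the cohomology of any of these complexes and $h^{p,q}$ for its dimension.

\begin{lemma}\label{finite}
\begin{enumerate}
\item The cohomology of $\cB^0(\kappa)$ is finite-dimensional in each total degree $p+q$.
\item For each $p$, the sum $\sum_q(-1)^qh^{p,q}(\cB^0(\kappa))$ is finite and independent of $\kappa$.
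\item If $\cN$ is ample, then $\cB_u=\cB_u^0$. The cohomology of $(\cB_u,\partial)$ is then the space $\cA_u\subset1\otimes\bw^\bullet\bar N_\CC$ of multiples of $\bigwedge_{j\in J_u}n_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(\cB_u^0,\partial)$ is the Koszul complex of the coordinates of $\sum c_jy_jn_j$. The generators of each cone are independent, so these linear forms have only the origin as a common zero on $\Spec R_u^0$. Hence its cohomology is finite-dimensional. As $p+q=2|u|+i$, only finitely many $u$ occur in each total degree. This gives (1).

There are only finitely many cones $C_u$. So $p-|u|$ is bounded on the cohomology of the $\cB_u^0$, and only finitely many $u$ contribute for a given $p$. Filtering by $|u|$ gives (2).

If $\cN$ is ample, then $C_u$ is a single cone of $\check\Sigma$ and $R_u$ is a polynomial ring. This gives (3).
\end{proof}

\section{Twisted Hodge numbers of complete intersections in toric varieties}\label{coherent}

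\begin{proposition}\label{Bside}
If $\check c$ defines a smooth complete intersection $\check S$, then
\[
H^q(\check S,\Omega^p_{\check S}\otimes\cN)\cong H^{d-p,q}(\cB^0(\check c)).
\]
\end{proposition}

\begin{proof}
The critical locus of $\check w$ is $\check S$, inside the zero section. Near it, $\check w=\sum_{i=1}^k\xi_if_i$, where the fibre coordinates $\xi_i$ and the equations $f_i$ are part of a coordinate system. So the cohomology sheaf of $(\Omega^\bullet_{\check X}\otimes\cN,d\check w\wedge)$ in degree $p+2k$ is $\Omega^p_{\check S}\otimes\cN$, multiplied by $\bigwedge_id\xi_i\wedge df_i$. This form trivializes the determinant of the conormal bundle of $\check S$ globally, and it has weight $k$ for the scaling of the fibres.

Let $\cK_p$ be the complex on $\PP$ whose term of degree $e$ is the part of weight $e-p-k$ in the direct image of $\Omega^e_{\check X}\otimes\cN$. We have shown that
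\begin{equation}\label{cayley}
\HH^{p+2k+q}(\PP,\cK_p)=H^q(\check S,\Omega^p_{\check S}\otimes\cN).
\end{equation}

For $n\in\check\sigma\cap\bar N$ let $V(n)$ be the orbit closure of the smallest cone containing $n$. Identify the logarithmic one-forms on $\check X$ with $\cO\otimes\bar M$. There is an exact sequence
\[
0\to\Omega^e_{\check X}\to\cO\otimes\bw^e\bar M\to
\bigoplus_{\deg n=1}\cO_{V(n)}\otimes\bw^{e-1}\bar M\to
\bigoplus_{\deg n=2}\cO_{V(n)}\otimes\bw^{e-2}\bar M\to\cdots.
\]
The summand $n$ maps to the summand $n+n_j$ by restriction and $\iota_{n_j}$, whenever $n$ and $n_j$ lie in a common cone. On each toric chart the sum of these sequences over $e$ is a tensor product, so it suffices to check exactness on $\AA^1$. There the sequence is the residue sequence for $e=1$ and a single isomorphism for $e\ne1$.

Tensor with $\cN$. This bundle is nef, so it has no higher cohomology on $V(n)$, and its sections on $V(n)$ have the basis $z^u$ with $u\in P$ and $n\in C_u$. The operator $d\check w\wedge=\sum\check c_vz^v\otimes(v\wedge)$ anticommutes with the maps of the resolution, because $\langle v,n_j\rangle z^v$ vanishes on $D_j$. A volume form identifies $\bw^{d+2k-i}\bar M$ with $\bw^i\bar N$, turning $\iota_{n}$ into $n\wedge$ and $v\wedge$ into $\iota_v$. The total complex of global sections thus becomes $\cB^0(\check c)$.

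An element as in \eqref{bidegree} belongs to the resolution of $\Omega^e$ for $e=d+2k-i+\deg n$, and it has weight $|u|+k$. So it contributes to $\cK_p$ with $d-p=|u|-\deg n+i$. Its total degree is $e+\deg n=p+2k+|u|+\deg n$. Now compare with \eqref{cayley}.
\end{proof}

\section{The Hodge filtration on the vanishing cycles}\label{hodge}

\subsection{Filtered de Rham complexes}
On a smooth variety there are exact functors $\Gr_F^p\DR$ from the derived category of mixed Hodge modules to that of coherent sheaves. We use three known facts.

(H1) The functors $\Gr_F^p\DR$, $\psi$ and $\phi$ commute with projective direct images. If $\cM$ has projective support, then $\HH^i(\Gr_F^p\DR\cM)=\Gr_F^p\HH^i(\cM)$. See \cite{Sa88,Sa90}.

(H2) Let $D$ be a simple normal crossing divisor on a smooth variety, and let $j$ be the inclusion of its complement. Let $f$ be a regular function whose zeros lie in $D$, and let $i$ be the inclusion of a reduced union $Y$ of components of $f^{-1}(0)$. Then the unipotent nearby cycles satisfy
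\[
\Gr_F^p\DR(i_*i^*\psi_{f,1}j_*\QQ)\cong\bw^p\big(\Omega^1(\log D)/\cO\dlog f\big)\big|_Y[-p].
\]
The natural map to this from $\Gr_F^p\DR(j_*\QQ)=\Omega^p(\log D)[-p]$ is the projection.

This is the description of Steenbrink and Zucker \cite{St,SZ}. To obtain it for Hodge modules, write $i^*\psi_{f,1}j_*\QQ$ as the limit of the $i^*j_*\mathrm{Log}_e$, where $\mathrm{Log}_e$ is the unipotent variation with basis $1,\log f,\dots,(\log f)^e$. By logarithmic comparison (\cite[\S3]{Sa90}, \cite{We}), the filtered de Rham complex of $i^*j_*\mathrm{Log}_e$ is $\Omega^\bullet(\log D)|_Y\otimes\mathrm{Log}_e$. In the limit, the graded differential $\dlog f\wedge$ leaves only the stated cokernel.

(H3) Suppose that $\RR_{>0}$ acts with positive weights on the fibres of a bundle of affine spaces. For an equivariant complex of sheaves, restriction to the fixed section is an isomorphism on cohomology \cite[Prop.~3.7.5]{KS}.

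\subsection{A single stratum}
Let $\varpi:\tilde\AA\to\AA^r$ be the blow-up of the origin, with exceptional divisor $E=\PP^{r-1}$. For $\cM$ on $\AA^r$ put
\[
\Psi\cM=(\psi_{\ell\circ\varpi}\,\varpi^*\cM)|_E,
\]
viewed as an object on $\tilde\AA$. By (H1), $(\psi_\ell\cM)_0=R\Gamma(\Psi\cM)$. A one-parameter subgroup of $T$ in the interior of $\sigma$ contracts $\AA^r$ to the origin. So (H3) gives $(\cM_Q)_0=R\Gamma(\AA^r,\cM_Q)$ and $(\Phi_{u*}\QQ_T)_0=R\Gamma(T,\QQ)$.

On $E_u$ consider the section $\theta=\sum_{j\in J_u}c_jy_j\otimes n_j$ of $\cO(1)\otimes\bar N$, and put
\[
\cG_u^i=\coker\big(\theta\wedge:\cO_{E_u}(-1)\otimes\bw^{i-1}\bar N\to\cO_{E_u}\otimes\bw^i\bar N\big).
\]

\begin{lemma}\label{local}
The section $\theta$ vanishes nowhere, and $\Gr_F^i\DR(\Psi\Phi_{u*}\QQ_T)\cong\cG_u^i[-i]$. The specialization map from $H^i(T,\CC)=\bw^i\bar N_\CC$ to $H^0(\cG_u^i)$ is the obvious one.
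\end{lemma}

\begin{proof}
We may assume $J_u\ne\emptyset$. Write $T=T_u\times T'$, where $T_u$ is the torus of $U_u$. Let $X'$ be the product of a projective toric resolution of $\tilde U_u$ and a smooth projective toric compactification of $T'$. Let $\pi:X'\to\tilde U_u$ be the projection, let $Y'=\pi^*E_u$, and let $Y=Y'_{\rm red}$.

The divisor of $f=\ell\circ\Phi_u$ on $X'$ is $Y'+W$, where $W$ is a general member of the base point free system spanned by the $y_j$. By Bertini's theorem, $W$ is transversal to all torus orbits, and the same holds for the corresponding divisor on $\tilde U_u$. Let $D$ be the sum of $W$ and the toric boundary of $X'$. By (H1),
\[
\Psi\Phi_{u*}\QQ_T=\pi_*\big((\psi_fj_*\QQ)|_Y\big).
\]

The monodromy on this complex is unipotent. To see this, take a small neighbourhood of a point of $E_u$ in $\tilde U_u$, remove the toric boundary and the zeros of $f$, and multiply by $T'$. By transversality the result has the homotopy type of a compact torus. The stalk is the cohomology of its infinite cyclic cover defined by $f$. This cover is connected, because $f$ vanishes to order one along the components of the reduced divisor $E_u$. So the deck transformations act trivially on its cohomology. We may therefore apply (H2).

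Locally write $f=f_1f_2$, with $f_1$ a monomial equation of $Y'$ and $f_2$ an equation of $W$. Then $\theta$ corresponds to the section $df/f_1=df_2+f_2\dlog f_1$ of $\cO\otimes\bar N$. It has no zero on $Y$. Indeed, where $f_2\ne0$ it has a non-zero residue, and where $f_2=0$ we use transversality. The map $\cO\otimes\bar N\to\Omega^1(\log D)/\cO\dlog f$ is surjective and kills $\theta$. By comparing ranks, its kernel along $Y$ is generated by $\theta$. So the sheaf in (H2) is the pullback of $\cG_u^i$ to $Y$.

The sheaf $\cG_u^i$ is locally free. By the projection formula it remains to see that $R\pi_*\cO_Y=\cO_{E_u}$. For small $\epsilon>0$ we have $-Y=\lfloor-\epsilon Y'\rfloor$. Demazure vanishing for nef $\QQ$-divisors \cite[Thm.~9.3.5]{CLS} shows that $\cO_{X'}$ and $\cO_{X'}(-Y)$ have no higher direct images. Their direct images are $\cO_{\tilde U_u}$ and the ideal of the reduced divisor $E_u$.
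\end{proof}

\section{The Hodge numbers of the loop space and of the jet schemes}\label{mirror}

\subsection{Finite unions of strata}

\begin{proposition}\label{Aside}
For every finite convex $Q\subset\tilde P$,
\[
\dim\Gr_F^p\HH^{p+q}(Q)=h^{p,q}(\cB(Q)).
\]
\end{proposition}

\begin{proof}
Fix $p$. Filter $Q$ by the closed subsets $Q_\gamma=\{a\in Q\mid|a|\ge\gamma\}$, and put
\[
V^\gamma=\bigoplus_{a\in Q,\,|a|=\gamma}\bw^{p-\gamma}\bar N_\CC,\qquad
\cG^\gamma=\bigoplus_{a\in Q,\,|a|=\gamma}\cG_{\mu(a)}^{p-\gamma}.
\]

\emph{The stalk.} By \eqref{stratum}, $\Gr_F^pH^{p+q}(\cM_{Q_\gamma\setminus Q_{\gamma+1}})_0$ is $V^\gamma$ for $q=\gamma$ and zero otherwise. So the connecting maps make $V^\bullet$ a complex with
\[
\Gr_F^pH^{p+q}(\cM_Q)_0=H^q(V^\bullet).
\]
The connecting map from $a$ to $a'$ vanishes unless $a'=a+\mathbf 1_v$ for some $v$. In that case $\cL_{\{a,a'\}}$ is smooth, and $\cL_{a'}$ is the divisor in it defined by the coefficient of $t^{a_v}$ in $x_v$. The connecting map is the residue along this divisor. On $\cL_a$, the class $n\in\bar N$ is represented by $\sum_{v'}\langle v',n\rangle\dlog([t^{a_{v'}}]x_{v'})$. So the residue is $\iota_v$. Here we have rescaled each $V^\gamma$ to absorb a sign and a power of $2\pi\sqrt{-1}$.

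\emph{The nearby cycles.} Put $\cK^{(\gamma)}=\Gr_F^p\DR(\Psi\cM_{Q_\gamma})[p]$. Lemma~\ref{local} gives triangles
\[
\cK^{(\gamma+1)}\to\cK^{(\gamma)}\to\cG^\gamma[-\gamma]\to\cK^{(\gamma+1)}[1],
\]
and hence $\cO$-linear maps $\cG^\gamma\to\cG^{\gamma+1}$. Specialization is natural, so these maps are compatible with $V^\gamma\to V^{\gamma+1}$. Since $V^\gamma$ generates $\cG^\gamma$, they are given by restriction and the $\iota_v$.

We claim that $\cK^{(\gamma)}$ is isomorphic to the complex $\cG^{\ge\gamma}$, compatibly with the triangles. Suppose that this holds for $\gamma+1$. The complex $\cG^{\ge\gamma+1}[1]$ begins in degree $\gamma$. So a morphism to it from $\cG^\gamma[-\gamma]$ is determined by the induced map $\cG^\gamma\to\cG^{\gamma+1}$. Hence the triangles for $\cK^{(\gamma)}$ and $\cG^{\ge\gamma}$ have the same connecting morphism and are isomorphic. By descending induction,
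\[
\Gr_F^pH^{p+q}(\psi_\ell\cM_Q)_0\cong\HH^q(\cG^\bullet).
\]

The specialization $H^q(V^\bullet)\to\HH^q(\cG^\bullet)$ is induced by the termwise map $V^\bullet\to H^0(\cG^\bullet)$. Indeed, every class comes from $H^q(V^{\ge q})$. Its specialization in $\HH^q(\cG^{\ge q})\subseteq H^0(\cG^q)$ is determined by the strata with $|a|=q$.

\emph{The comparison.} As $\theta$ vanishes nowhere, we have the Koszul resolution
\[
0\to\cG_u^i\xrightarrow{\theta\wedge}\cO_{E_u}(1)\otimes\bw^{i+1}\bar N
\xrightarrow{\theta\wedge}\cO_{E_u}(2)\otimes\bw^{i+2}\bar N\to\cdots.
\]
Let $\cB_+\subset\cB(Q)$ be the subcomplex spanned by the elements with $n\ne0$. By Lemma~\ref{cones}(3), $\HH^q(\cG^\bullet)=H^{p,q+1}(\cB_+)$. The part of $\cB(Q)/\cB_+$ with first degree $p$ is $V^\bullet$, and the specialization map is the connecting map of this quotient. So both $\Gr_F^p\HH^{p+q}(Q)$ and $H^{p,q}(\cB(Q))$ are extensions of its kernel in degree $q$ by its cokernel in degree $q-1$.
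\end{proof}

\subsection{A constancy result}

\begin{proposition}\label{nojump}
For each $\kappa$ and general $c$, we have $h^{p,q}(\cB(\kappa))=h^{p,q}(\cB^0(\kappa))$.
\end{proposition}

\begin{proof}
Choose an integral strictly convex piecewise linear function $\varphi$ on $\check\Sigma$. On $R_u[s]$, modify the product $z^nz^{n'}$ by the factor $s^{\varphi(n)+\varphi(n')-\varphi(n+n')}$. The formulas for $\partial$ and $\delta$ then define a complex $\cC$ of $\CC[s]$-modules, free of finite rank in each bidegree. Its fibre at $s=0$ is $\cB^0(\kappa)$. Its fibre at $s\ne0$ is $\cB(\kappa)$ for the coefficients $c_js^{\varphi(n_j)}$. A general $c$ minimizes $h^{p,q}$, so the rank of $H^{p,q}(\cC)$ is $h^{p,q}(\cB(\kappa))$.

Define $d_{\log}(z^n\otimes\alpha)=z^n\otimes n\wedge\alpha$. This operator has bidegree $(1,0)$ and anticommutes with $\partial$ and $\delta$. Let $D=\partial+\delta+d_{\log}$. The operator
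\[
\nabla(s^ez^n)=(e+\varphi(n))s^ez^n+\sum_{j\in J_u}\varphi(n_j)c_jz^{n_j}\cdot s^ez^n
\]
commutes with $D$ and satisfies $\nabla s=s(\nabla+1)$.

At $s=0$ put $\vartheta_j=y_j\partial/\partial y_j+c_jy_j$. There we have
\[
\partial+d_{\log}=\sum_j\vartheta_j\otimes(n_j\wedge),\qquad \nabla=\sum_j\varphi(n_j)\vartheta_j.
\]
For $e\ge1$, $\vartheta_j^e(1)$ is a polynomial in $y_j$ of degree $e$ without constant term. So the linear map $\prod_j(c_jy_j)^{e_j}\mapsto\prod_j\vartheta_j^{e_j}(1)$ is bijective and preserves the span of the monomials with any given support. It therefore acts on all the rings $R_u^0$, compatibly with restriction, and it transforms $c_jy_j$ into $\vartheta_j$. This gives an isomorphism
\[
(\cB^0(\kappa),\partial+\delta)\cong(\cC/s,D)
\]
that respects the total degree.

Let $h^i=\sum_{p+q=i}h^{p,q}(\cB^0(\kappa))$, which is finite by Lemma~\ref{finite}(1). Under the isomorphism, $\nabla$ becomes multiplication by $\sum\varphi(n_j)c_jy_j$. This has bidegree $(-1,1)$, so $\nabla$ is nilpotent on $H^i(\cC/s,D)$. Hence its only eigenvalue on $H^i(s^e\cC/s^{e+1}\cC,D)$ is $e$. The connecting maps of
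\[
0\to s^e\cC/s^{e+1}\cC\to\cC/s^{e+1}\to\cC/s^e\to0
\]
commute with $\nabla$, and so they vanish. Thus $\dim H^i(\cC/s^e,D)=eh^i$ for all $e$.

The filtration by $p$ is exhaustive, and $p$ is bounded above in each total degree. Its spectral sequence gives the first inequality in
\[
eh^i\le\sum_{p+q=i}h^{p,q}(\cC/s^e)\le\sum_{p+q=i}e\,h^{p,q}(\cB^0(\kappa))=eh^i.
\]
The second inequality holds term by term, so each term is an equality. Dividing by $e$ and letting $e\to\infty$ shows that $H^{p,q}(\cC)$ has rank $h^{p,q}(\cB^0(\kappa))$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that
\begin{equation}\label{ranks}
h^{p,q}(\cL_\cN)=\rank_{\CC[\Lambda]}H^{p,q}(\cB(\tilde P)).
\end{equation}
Let $H(Q)$ stand for either $\Gr_F^p\HH^{p+q}(Q)$ or $H^{p,q}(\cB(Q))$. Fix a large $\gamma$ and let $Q=\{a\in\tilde P\mid|a|\le\gamma\}$. Then $H(Q)=H(\tilde P)$, and $Q$ has finitely many $\Lambda$-orbits.

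Choose a retraction $\ZZ^A\to\Lambda\cong\ZZ^l$. For an integer $s\ge1$, partition $Q$ into blocks, namely the preimages of the cubes $s\lambda+[0,s)^l$. Let $Q'$ consist of those $a$ such that all elements of $Q$ above $a$ lie in the block of $a$. Then $Q'$ is closed. It is the union of the $s\Lambda$-translates of a finite convex set $Q_s$, and different translates are incomparable. So $H(Q')=H(Q_s)\otimes\CC[s\Lambda]$.

Comparable elements of $Q$ are at bounded distance from each other. Hence $Q\setminus Q'$ has $O(s^{l-1})$ orbits under $s\Lambda$. Filtering by $|a|$, we see that its cohomology in each degree has rank $O(s^{l-1})$ over $\CC[s\Lambda]$. The long exact sequence gives
\[
s^l\rank_{\CC[\Lambda]}H(Q)=\dim H(Q_s)+O(s^{l-1}).
\]
By Proposition~\ref{Aside}, $\dim H(Q_s)$ is the same for both meanings of $H$. This proves \eqref{ranks}.

The right side of \eqref{ranks} is $h^{p,q}(\cB(\check c))$ for general $c$ and $\check c$. By Propositions~\ref{nojump} and~\ref{Bside} it equals $h^q(\check S,\Omega^{d-p}_{\check S}\otimes\cN)$.

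Now let $\cN$ be ample. By Lemma~\ref{finite}(3) and the proof of Proposition~\ref{Aside}, the cohomology $\HH^\bullet(\{a\})\otimes\CC$ is the subspace $\cA_{\mu(a)}$ of the shifted cohomology of $T$. So the first page of the spectral sequence of $\HH^\bullet(\tilde P)$ for the filtration by $|a|$ is the subcomplex $\bigoplus_a\cA_{\mu(a)}$ of $\cB(\tilde P)$. This subcomplex is quasi-isomorphic to $\cB(\tilde P)$. A class of bidegree $(p,q)$ in it has Hodge type $(p,p)$ and filtration degree $q$. Hence the later differentials vanish, and
\[
\Gr_F^p\HH^{p+q}(\cL_\cN)\cong H^{p,q}(\cB(\tilde P))
\]
as $\CC[\Lambda]$-modules. Finally $\cB=\cB^0$ in this case, and the proof of Proposition~\ref{Bside} applies with relative forms over any affine open subset of the smooth locus.
\end{proof}

\subsection{Jet schemes}\label{jets}
From now on $K$ is nef, $\cN=K^m$ with all $b_j=m\ge0$, and $\cP$ is given. Let $Q_\Sigma$ be the set of $a\in\tilde P\cap\ZZ_{\ge0}^A$ that are supported on a simplex of $\cP$. It is convex, and $\mu$ maps it bijectively onto $P$. So $\cB(Q_\Sigma)=\cB(\kappa_\Sigma)$, where $\kappa_\Sigma(u,v)$ is $1$ if $u$ and $v$ lie in a common cone of $\Sigma$ and $0$ otherwise.

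For $u\in\sigma\cap\bar M$ let $\nu(u)=\min_j\langle u,n_j\rangle$. Let $w^u$ be the sum of the terms of $w$ that attain this minimum. For $u\ne0$, the function $w^u$ has no critical point on $T$. Indeed, if $\nu(u)>0$, then $w^u$ is quasi-homogeneous of positive degree, and its zero locus is smooth by Bertini's theorem. If $\nu(u)=0$, then its exponents span a cone of $\check\Sigma$, since the $L_i$ are ample, and so they are independent.

It follows that the critical points of $w$ outside $T$ lie in the compact fibre of $X\to\Spec\CC[\check\sigma\cap\bar N]$ over the origin. Those in $T$ have non-zero critical values. So $S$ lies in this fibre, and $X\setminus X^\circ\subset T$.

\begin{proposition}\label{jetprop}
$\HH^i(J_mS,\cF_m)\cong\HH^i(Q_\Sigma)$ as mixed Hodge structures.
\end{proposition}

\begin{proof}
The formula for $\Phi$ defines a map on jets of order at least $m$, and $w_m=\ell\circ\Phi$. Let $Z=X$ if $m=0$ and $Z=X^\circ$ otherwise. We claim that
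\begin{equation}\label{push}
R\Gamma(J_mS,\phi_{w_m}\QQ)\cong(\phi_\ell\Phi_*\QQ_{J_mZ})_0.
\end{equation}
For $m=0$ this holds because $\Phi$ is projective.

For $m\ge1$, rescaling $t$ contracts the jet space to $Z$, and $\Phi$ is homogeneous of degree $m$. Recall that $\phi_f\cK[-1]=(R\Gamma_{\re f\le0}\cK)|_{f=0}$. For a complex $\cK$ that is equivariant under rescaling, (H3) shows that both natural maps
\begin{equation}\label{conic}
(\phi_\ell\Phi_*\cK)_0\leftarrow R\Gamma(\phi_\ell\Phi_*\cK)\to R\Gamma(\phi_{w_m}\cK)
\end{equation}
are isomorphisms. All three terms compute the cohomology of $\cK$ relative to $\{\re w_m>0\}$, shifted by one. This proves \eqref{push}.

The right side of \eqref{push} is unchanged if we replace $J_mZ$ by $J_BZ$ with $B\gg0$. Stratify $J_BZ$ by the orders of contact $a$ with the toric divisors. The stratum $a$ has codimension $\sum a_v$. In a fixed cohomological degree we may therefore discard the strata with $\sum a_v$ above a fixed bound, and we take $B$ much larger than this bound.

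Next we discard the strata with $\nu=\nu(u)<m$, where $u=\mu(a)$. Such a stratum consists of jets $t^uz(t)$ with $z(t)$ a jet in $T$. The function $w_m$ does not involve the coefficients of $z(t)$ beyond $t^{m-\nu}$. It is affine linear in the coefficient of $t^{m-\nu}$, with linear part $dw^u$ at $z(0)$. This linear part is non-zero, also for $u=0$ by the definition of $X^\circ$. So the stratum has no cohomology relative to $\{\re w_m>0\}$, and by \eqref{conic} it does not contribute.

What remains is the cohomology with supports in the union $Z'$ of the strata indexed by a truncation $Q$ of $Q_\Sigma$. The variety $X$ is the quotient of an open subset of $\AA^A$ by a free action of $G$. So $\cL_Q\to Z'$ is a torsor under the unipotent group $\ker(J_BG\to G)$. The stratum $a$ has codimension $|a|+g$. Therefore $\Phi_*R\Gamma_{Z'}\QQ(g)[2g]=\cM_Q$.
\end{proof}

For $k=1$ write $\Delta=\Delta_1$, and suppose that it has an interior lattice point. Let $h_*$ be the largest convex function on $\Delta$ that is at most $0$ at the boundary lattice points and at most $-1$ at the interior ones. Following \cite{GKR}, $\cP$ is \emph{star-like} if $h_*$ is linear on its simplices. Since $h_*<0$ on the interior of $\Delta$, every simplex meeting the interior then has an interior vertex.

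\begin{proof}[Proof of Theorem~\ref{jetthm}]
Propositions~\ref{jetprop}, \ref{Aside} and~\ref{nojump} give
\begin{equation}\label{jetformula}
h^{p,q}(J_mS,\cF_m)=h^{p,q}(\cB^0(\kappa_\Sigma)).
\end{equation}
By Proposition~\ref{Bside}, we have to compare this with $h^{p,q}(\cB^0(\check c))$.

(1) Let $\varphi$ be integral, piecewise linear and strictly convex on $\Sigma$. Put
\[
\kappa_s(u,v)=s^{\varphi(u)+\varphi(v)-\varphi(u+v)}.
\]
Then $\kappa_0=\kappa_\Sigma$. For $s\ne0$, the complex $\cB^0(\kappa_s)$ is isomorphic to $\cB^0(\check c)$ with $\check c_v=s^{\varphi(v)}$. Semicontinuity gives the inequality, and Lemma~\ref{finite}(2) gives the alternating sums.

(2) Let $m=0$. Then $\cB^0$ is indexed by the pairs of lattice points $(u,n)\in\sigma\times\check\sigma$ with $\langle u,n\rangle=0$. Group the terms by $n$ and identify $\bw^\bullet\bar N$ with $\bw^\bullet\bar M$. We get
\[
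\cB^0(\check c)=\bigoplus_{n}\CC[\sigma\cap n^\perp\cap\bar M]\otimes\bw^\bullet\bar M_\CC.
\]
Replacing each of these graded rings by its Stanley--Reisner ring for $\Sigma$ gives $\cB^0(\kappa_\Sigma)$. This is the situation of Proposition~\ref{nojump} with $(u,\Sigma,\delta)$ and $(n,\check\Sigma,\partial)$ exchanged and $p$ replaced by $d-p$. The fan $\Sigma$ is unimodular and carries a strictly convex function, and there are finitely many $n$ of each degree. So the proofs of Lemma~\ref{finite}(1) and Proposition~\ref{nojump} apply without change and give equality.

Let $k=1$ and $p=d$. The complex $\cK_d$ of \S\ref{coherent} has the two terms $K_\PP\otimes K^m$ and $K^{m+1}$. So the $\partial$-cohomology of the corresponding part of $\cB^0(\kappa)$ consists of $H^\bullet(\PP,K_\PP\otimes K^m)$ and $H^0(\PP,K^{m+1})$. The only remaining differential is the map between the two spaces of sections. It is multiplication by $\sum\check c_vz^v$ in the semigroup ring if $\kappa=\check c$, and by $\sum z^v$ in the Stanley--Reisner ring of $\Sigma$ if $\kappa=\kappa_\Sigma$. Neither element is a zero divisor, so the cohomology has the same dimension in both cases.

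(3) Let $\Delta$ be five times the standard $3$-simplex, and let $\tau$ be a facet. The interior lattice points at distance one from $\tau$ span a unit triangle $\tau'$. The cell $\Conv(\tau\cup\tau')$ is a domain of linearity of $h_*$, so $\cP$ triangulates it. Its slice at distance $s$ from $\tau$ has normalized area $25(1-s)^2+10s(1-s)+s^2$. A unimodular tetrahedron with two vertices in each of $\tau$ and $\tau'$ contributes $2s(1-s)$. So there are five such tetrahedra, and some edge $\omega$ of $\tau'$ lies in at least two of them.

The link of $\omega$ in the cell is a path that starts at the third vertex of $\tau'$ and continues in $\tau$. It thus has three consecutive vertices $v_1,v_2,v_3\in\tau$. Let $C\cong\PP^1$ be the toric curve of $\Conv(\omega,v_2)$, and let $V(\omega)$ be the toric surface of $\omega$. Evaluating the height and the distance from $\tau$ on the wall relation gives $v_1+v_3\equiv2v_2$ modulo the span of $\omega$. So $C^2=-2$ in $V(\omega)$.

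Let $n_\tau$ be the ray generator belonging to $\tau$. The monomials $z^{n_j-n_\tau}$ with $n_j\ne n_\tau$ are regular near $C$ and vanish on $C$. So near $C$ the function $w$ is a unit times $z^{n_\tau}$, and $z^{n_\tau}$ is locally the product of two coordinates that cut out $V(\omega)$. Hence $S=V(\omega)$ near $C$. Locally $w_m=\sum_ix_iy_{m-i}$, so the direct image $\cK$ of $\cF_m$ on $S$ is, near $C$, a local system of rank one and type $(0,0)$. The composition
\[
\HH^2_C(S,\cK)\to\HH^2(S,\cK)\to\HH^2(C,\cK)=\QQ(-1)
\]
is multiplication by $C^2\ne0$. Therefore $h^{1,1}(J_mS,\cF_m)\ge1$ for all $m$. On the other hand $H^1(\check S,\Omega^1_{\check S}\otimes K^m)=0$ for $m\gg0$, since $K$ is ample.
\end{proof}

\section{The conjecture on Hochschild cohomology}\label{hochschild}

\subsection{The inequality}
The following argument is an instance of dimensional reduction \cite[App.~A]{Da}.

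\begin{proof}[Proof of Theorem~\ref{hhthm}(1)]
The space $J_1X^\circ$ is the tangent bundle of $X^\circ$, and $w_1=dw$. This function vanishes on the fibres over $S$ and is a non-zero linear function on every other fibre. By \eqref{conic}, the other fibres do not contribute. Since $S$ is compact and $\dim X=d+2k$, we get
\[
\HH^i(J_1S,\cF_1)=H_S^{i+4k}(X,\QQ)(2k)=H^{2d-i}(S,\QQ)^*(-d).
\]
So $h^{d-p,d-q}(J_1S,\cF_1)=\dim\Gr_F^pH^{p+q}(S,\CC)$. Serre duality gives $h^q(\bw^pT_{\check S})=h^{d-q}(\Omega^p_{\check S}\otimes K)$. Now apply Theorem~\ref{jetthm}(1).
\end{proof}

\subsection{Dependence on the triangulation}
Let $k=m=1$, let $K$ be ample, and let $\cP$ be star-like. We say that an interior lattice point $v$ of $\Delta$ is \emph{next to} a proper face $\tau$ if it has distance one from every facet containing $\tau$. In that case let $\lk_\tau(v)$ be the complex of those simplices in $\tau$ that span a simplex of $\cP$ together with $v$.

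\begin{proposition}\label{criterion}
\begin{enumerate}
\item Suppose that $\lk_\tau(v)$ is a ball of dimension $\dim\tau$ whenever $v$ is next to $\tau$. Then $h^{d-p,q}(J_1S,\cF_1)=h^q(\check S,\Omega^p_{\check S}\otimes K)$ for all $p,q$.
\item Suppose that some $v$ is next to exactly one facet $\tau$ and that $\lk_\tau(v)$ is a point. Then $h^{d-1,0}(J_1S,\cF_1)>h^0(\PP,\Omega^1_\PP\otimes K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $P$ is the set of lattice points in the interior of $\sigma$. We call $\langle u,n_1\rangle=|u|+2$ the height of $u$. By Lemma~\ref{finite}(3), $\cB^0(\kappa)$ is quasi-isomorphic to
\[
\cA=\bigoplus_{u\in P}z^u\otimes\bw^\bullet C_u^\perp,\qquad
z^u\otimes\eta\mapsto\sum_v\kappa(u,v)z^{u+v}\otimes v\wedge\eta,
\]
where $C_u^\perp\subseteq\bar M_\CC$. The group $H^{d-p,q}$ sits in exterior degree $p+q+2$ and height $q+2$.

Define $\cE\supseteq\cA$ by replacing $C_u^\perp$ with the annihilator of the $n_j$ for $j\in J_u\setminus\{1\}$. These $n_j$ belong to facets of $\Delta$. The quotient $\cE/\cA$ lives in height one and has zero differential. Contraction with $n_1$ gives
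\[
(\cE/\cA)^e\cong\bigoplus_{v\in P\cap A}\bw^{e-1}C_v^\perp=H^0(\PP,\Omega_\PP^{e-1}\otimes K).
\]

Let $\kappa=\kappa_\Sigma$. The span $I$ of the $z^u$ with $u\in P$ is the canonical module of the Stanley--Reisner ring of the ball $\cP$. It is Cohen--Macaulay of dimension $d+2$ \cite[Thm.~II.7.3]{Sta}. The coordinates of $\vartheta=\sum_vz^v\otimes v$ form a system of parameters. So the Koszul complex $(I\otimes\bw^\bullet\bar M,\vartheta\wedge)$, which contains $\cE$, is exact in degrees below $d+2$.

(1) For a face $\tau$ of $\Delta$, let $M_\tau\subseteq\bar M_\CC$ be the span of $\tau\times\{1\}$. Let $I_\tau$ be the quotient of $I$ spanned by the $z^u$ such that $J_u$ contains all facets through $\tau$. The $n_j$ with $j\in J_u$ span a cone of $\check\Sigma$. So contraction with them gives exact sequences, compatible with $\vartheta\wedge$ up to sign,
\[
0\to\cE^e\to I\otimes\bw^e\bar M\to\bigoplus_{\operatorname{codim}\tau=1}I_\tau\otimes\bw^{e-1}M_\tau\to
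\bigoplus_{\operatorname{codim}\tau=2}I_\tau\otimes\bw^{e-2}M_\tau\to\cdots.
\]
Let $\tau$ be a proper face, and write a monomial of $I_\tau$ as a product of vertices of a simplex. As $\cP$ is star-like, some factor is interior. By the definition of $I_\tau$, this factor is next to $\tau$ and all other factors lie in $\tau$. So $I_\tau$ is the direct sum of the Stanley--Reisner rings of the $\lk_\tau(v)$, shifted in degree. By hypothesis these are Cohen--Macaulay of dimension $\dim M_\tau$. Hence each Koszul complex in the resolution is exact for $e<d+2$, and so is $\cE$.

By semicontinuity, $\cE$ is also exact in this range for $\kappa=\check c$. For both choices of $\kappa$ we obtain $H^e(\cA)\cong(\cE/\cA)^{e-1}$ for $e<d+2$. Also $\cA^e=0$ for $e>d+2$. This proves the equality for $p+q\ne d$. The case $p+q=d$ follows from the equality of the alternating sums.

(2) Let $Z$ be the space of elements $\eta\in I\otimes\bw^2\bar M$ of height one with $\vartheta\wedge\eta\in\cA$. The map $\vartheta\wedge$ is injective on $Z$, because the Koszul complex is exact in degree two and $I$ vanishes in height zero. So $Z/(Z\cap\cA)$ embeds in $H^{d-1,0}$. The space $Z$ contains the part of $\cE^2$ of height one, which contributes $h^0(\PP,\Omega_\PP^1\otimes K)$ dimensions.

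Let $v'$ be the point $\lk_\tau(v)$ and put $\eta=z^v\otimes v\wedge v'$. Its contraction with $n_\tau$ is non-zero, so $\eta\notin\cE$. Consider a term $z^{v''}z^v\otimes v''\wedge v\wedge v'$ of $\vartheta\wedge\eta$. If $v''\notin\tau$, then $J_{v+v''}=\emptyset$, so the term lies in $\cA$. If $v''\in\tau$, then either $z^{v''}z^v=0$ or $v''=v'$, so the term vanishes. Hence $\eta\in Z$, and \eqref{jetformula} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hhthm}(2)]
Let $\Delta=\prod_{i=1}^{d+1}[0,a_i]$ with all $a_i\ge4$. Then $K$ is ample. Orient the unit intervals of each factor, so that the first and the last point inwards. On each unit cube take coordinates $s_i\in[0,1]$ that increase along the orientation, and cut the cube by the hyperplanes $s_i=s_j$. This defines a unimodular triangulation $\cP$. The convex function $-\min_i(1,x_i,a_i-x_i)$ is linear on its simplices and has the required values at lattice points. So it equals $h_*$, and $\cP$ is star-like.

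To see that $\cP$ is regular, let $g_i$ be a function on $[0,a_i]$ with slope one along the orientation. Interpolate the values of $-\sum_{i<j}g_ig_j$ at the lattice points linearly on each simplex. On a cube the result is an affine function minus $\sum_{i<j}\min(s_i,s_j)$, which is strictly convex for $\cP$ there. Adding a large multiple of the interpolation of $\sum x_i^2$ makes it strictly convex across the walls between the cubes.

Let $v$ be next to $\tau$. Then $\lk_\tau(v)$ is a triangulated box. Its factor in a coordinate direction $i$ of $\tau$ is the union of the point $v_i$ and the unit intervals that point towards $v_i$.

First orient every factor as
\[
0\to1\to2\to\dots\to a_i-1\leftarrow a_i.
\]
All these boxes then have dimension $\dim\tau$. Proposition~\ref{criterion}(1) gives equality throughout Theorem~\ref{hhthm}(1).

Now orient every factor as
\[
0\to1\leftarrow2\to\dots\to a_i-1\leftarrow a_i.
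\]
The point $v=(1,2,\dots,2)$ is next to exactly one facet, and its link there is a point. So Proposition~\ref{criterion}(2) applies. Consider the exact sequences
\begin{gather*}
0\to\Omega^1_\PP\otimes K_\PP\to\Omega^1_\PP\otimes K\to(\Omega^1_\PP\otimes K)|_{\check S}\to0,\\
0\to K_\PP|_{\check S}\to(\Omega^1_\PP\otimes K)|_{\check S}\to\Omega^1_{\check S}\otimes K\to0.
\end{gather*}
Their left terms are sums of anti-ample line bundles. As $d\ge2$, they have no $H^0$ or $H^1$, by Kodaira vanishing. So $h^0(\check S,\Omega^1_{\check S}\otimes K)=h^0(\PP,\Omega^1_\PP\otimes K)$. Hence the inequality of Theorem~\ref{hhthm}(1) is strict for $(p,q)=(1,d)$. Summing the inequalities over $p+q=d+1$ completes the proof.
\end{proof}

\end{document}
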